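\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vs}{\vec{\sigma}}
\newcommand{\tp}{^{\mathsf{T}}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\pow}{pow}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Second-Order Spectral Accuracy of Simplicial Dirac Structures\\ on Arbitrary Delaunay Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
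\maketitle

\begin{abstract}
This paper concerns the accuracy with which simplicial Dirac structures approximate the Stokes-Dirac structure. The spatial domain is a bounded convex set in $\R^n$, and the mesh is the Delaunay complex of an arbitrary finite set of points in general position. We prove that the natural frequencies of the discrete and the distributed-parameter port-Hamiltonian systems satisfy $|\omega_{j,h}^{-2}-\omega_j^{-2}|\le h^2$, where $h$ is the covering radius of the points. The inequality holds for every index $j$, every degree of forms and every dimension. It requires neither well-centeredness nor shape regularity, and $h$ need not be small. The exponent is optimal, the constant cannot be lowered below $1-4/\pi^2$, and convexity cannot be omitted. The proof regards the diagonal Hodge star as a limit of Hessian metrics and shows that reciprocal eigenvalues are Lipschitz functions of the potential in the uniform norm. We also give explicit error bounds for boundary controlled trajectories and for stationary problems.
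\end{abstract}

\section{Introduction}

The aim of this paper is to show that the discrete exterior calculus approximation of a linear port-Hamiltonian system has the correct spectrum, with an explicit error that depends on the mesh only through its fineness.

The energy exchange of a distributed-parameter system through its boundary is encoded in the Stokes-Dirac structure of van der Schaft and Maschke \cite{vdSM}. Seslija, van der Schaft and Scherpen \cite{SSS} used discrete exterior calculus \cite{Hirani} to construct a finite-dimensional counterpart. Their main theorem says that a well-centered simplicial complex and its circumcentric dual carry a Dirac structure. This guarantees the power balance, but it does not exclude spurious resonances. Their error bound involves the inverse Hodge matrices and is evaluated only for the telegraph equations, and they name convergence as a major open question.

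Much has been learned since. Schulz and Tsogtgerel \cite{ST} treated $0$-forms. Guzm\'an and Potu \cite{GP} proved first-order convergence for the Hodge-Laplace problem in all degrees and dimensions, on shape-regular, uniformly well-centered meshes of Lipschitz polytopes. Dabeti\'c and Hiptmair \cite{DH} adapted their analysis to the Hodge-Dirac operator. In two dimensions, Zhu, Christiansen, Hu and Hirani \cite{ZCHH} allowed shape-regular nondegenerate Delaunay meshes, and Wasserman \cite{Was} treated uniformly acute triangulations of closed surfaces. These works obtain stability by comparison with Whitney forms, so their constants depend on the shapes of the cells. For scalar problems, finite volume theory gives Poincar\'e inequalities without such dependence \cite{EGH}. For the intermediate degrees, and in particular for Maxwell's equations, we know of no earlier result of that kind.

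Our main result, Theorem~\ref{thm:main}, removes all conditions on the shapes of the cells when the domain is convex, and it is of second order:
\begin{equation}\label{eq:intro}
\left|\frac{1}{\omega_{j,h}^{2}}-\frac{1}{\omega_j^{2}}\right|\le h^2\qquad\text{for all } j\ge 1 .
\end{equation}
One half of \eqref{eq:intro} has the form of the guaranteed lower eigenvalue bounds known for nonconforming finite elements \cite{CG,XLiu}. Here a single computation gives both bounds.

The proof uses several existing ideas. The identity of Section~\ref{sec:identity} is a real version of the $\partial\bar\partial$-Bochner-Kodaira formula \cite{Siu}, and it belongs with the estimates of H\"ormander \cite{Hor} and Brascamp and Lieb \cite{BL}. Such estimates for forms and Hessian metrics appear in \cite{Lag}. For $0$-forms, the Brascamp-Lieb inequality has been applied to power diagrams in optimal transport \cite{DM}. H.~Liu \cite{HLiu} recently compared reciprocal eigenvalues of the scalar Laplacian on a Riemann surface by means of K\"ahler potentials. We also use Dodziuk's min-max principle for exact forms \cite{Dod} and a quantitative form of Weil's \v{C}ech-de Rham argument (compare \cite{BT,Man}).

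\vspace{0.15cm}
\noindent\textbf{Contribution and outline of the paper.} Section~\ref{sec:cont} recalls the continuous system, and Section~\ref{sec:dec} sets up discrete exterior calculus on a Delaunay complex. Section~\ref{sec:dirac} defines the discrete system and states the main theorem. The proof, in Section~\ref{sec:proof}, has two parts that we believe to be new: a Lipschitz estimate for the spectra of Hessian metrics in all degrees, and the identification of the discrete spectrum as a limit of such spectra. Section~\ref{sec:error} estimates the errors in trajectories, stationary solutions and modes. Section~\ref{sec:examples} discusses examples, which show that the order is optimal and that the theorem fails at a reentrant edge.

\section{Dirac Structures and Port-Hamiltonian Dynamics}\label{sec:cont}

Let $\mathcal F$ and $\mathcal E$ be spaces of flows and efforts in duality. A subspace of $\mathcal F\times\mathcal E$ is a \emph{Dirac structure} if it equals its orthogonal complement for the form $\langle e_1|f_2\rangle+\langle e_2|f_1\rangle$.

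Unless stated otherwise, $\Omega\subset\R^n$ is bounded, open and convex, with outer unit normal $\nu$, and $k\in\{0,\dots,n-1\}$. We identify forms with fields of multivectors by the Euclidean product $\langle\cdot,\cdot\rangle$, and write $\iota_i$ for contraction with the basis vector $e_i$. Thus $\dd=\sum e_i\wedge\partial_i$, and its formal adjoint is $\delta=-\sum\iota_i\partial_i$.

Consider the Stokes-Dirac structure of degrees $p=n-k$ and $q=k+1$ \cite{vdSM}. Represent its efforts by a $k$-form $u$ and by the Hodge dual of a $(k+1)$-form $v$. Up to conventions of sign, the Hamiltonian $H=\frac12(\|u\|^2+\|v\|^2)$ generates the system
\begin{equation}\label{eq:cont}
\partial_t u=\delta v,\qquad \partial_t v=-\dd u,\qquad \frac{\dd H}{\dd t}=-\int_{\partial\Omega}\langle u,\iota_\nu v\rangle .
\end{equation}
The input is $\iota_\nu v$ and the output is the trace of $-u$. Let $0<\omega_1\le\omega_2\le\cdots$ be the nonzero natural frequencies for zero input, repeated according to multiplicity. As $k$ varies, the numbers $\omega_j^2$ exhaust the nonzero spectrum of the Hodge Laplacian with absolute boundary conditions.

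Let $Z$ be the space of closed square-integrable $(k+1)$-forms, and put
\begin{equation}\label{eq:minmax}
N(\zeta)=\inf\{\|\alpha\|^2:\dd\alpha=\zeta\},\qquad
s_j=\sup_{\substack{E\subset Z\\ \dim E=j}}\ \inf_{0\ne\zeta\in E}\frac{N(\zeta)}{\|\zeta\|^2}.
\end{equation}
Every $\zeta\in Z$ is exact. Its \emph{minimal primitive} is the one orthogonal to the closed $k$-forms, and it depends compactly on $\zeta$, as on any Lipschitz domain \cite{Pic}. Hence $N$ is a compact quadratic form, and $s_j=\omega_j^{-2}$ \cite{Dod}.

\section{Discrete Exterior Calculus on a Delaunay Complex}\label{sec:dec}

\subsection{Delaunay complexes and their duals}

Take finitely many distinct sites $p_i\in\R^n$ with weights $w_i\in\R$. Put
\[
\pow(x)=\min_i\,(|x-p_i|^2-w_i),\qquad V_i=\{x:|x-p_i|^2-w_i=\pow(x)\}.
\]
For zero weights the $V_i$ are the Voronoi cells. For a nonempty set $\sigma$ of indices, let $V_\sigma=\bigcap_{i\in\sigma}V_i$.

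\begin{dfn}\label{def:K}
The \emph{dual cell} of $\sigma$ is $\star\sigma=V_\sigma\cap\Omega$, and the \emph{Delaunay complex} is $K=\{\sigma:\star\sigma\neq\emptyset\}$. The sites are in \emph{general position} if those of each $\sigma\in K$ are affinely independent. The \emph{mesh size} $h$ is defined by
\[
h^2=\osc_\Omega\pow=\sup_\Omega\pow-\inf_\Omega\pow .
\]
\end{dfn}

We always assume general position and identify $\sigma$ with the simplex spanned by its sites. Near any point of $\Omega$ the cells form the normal fan of a simplex. Hence, if $\dim\sigma=l$, the cell $\star\sigma$ is a convex set of dimension $n-l$ perpendicular to $\sigma$. For zero weights, $h$ is at most the covering radius $\sup_{x\in\Omega}\min_i|x-p_i|$, with equality if some site lies in $\overline\Omega$.

The diagram is described by the convex function
\begin{equation}\label{eq:phi}
\varphi(x)=\max_i\ell_i(x)=\tfrac12\big(|x|^2-\pow(x)\big),\qquad \ell_i(x)=x\cdot p_i-\tfrac12(|p_i|^2-w_i),
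\end{equation}
which equals $\ell_i$ exactly on $V_i$.

\begin{rmk}
Every well-centered triangulation of a convex polytope, with its circumcentric dual, is of this type with zero weights. Indeed, the function equal to $\ell_i$ on the dual cell of $p_i$ is continuous and is convex across each dual facet. It is therefore convex and equal to $\varphi$. In general, however, we do not require that $K$ fill $\Omega$, and both primal and dual cells may be arbitrarily thin.
\end{rmk}

\subsection{Cochains and summation by parts}

Orient each simplex by a unit multivector $\vs$. Write $|\sigma|$ and $|{\star\sigma}|$ for the volumes of $\sigma$ and $\star\sigma$, a point having volume $1$. The diagonal Hodge star $M$ has the positive entries $|{\star\sigma}|/|\sigma|$ and defines the product
\[
(\alpha,\beta)_h=\sum_\sigma\frac{|{\star\sigma}|}{|\sigma|}\,\alpha(\sigma)\beta(\sigma)
\]
on cochains. The coboundary is denoted by $\dd$, its matrix by $D$, and its adjoint by $\delta_h=M^{-1}D\tp M$. A form $u$ has the primal and dual interpolants
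\[
(Ru)(\sigma)=\int_\sigma\langle\vs,u\rangle,\qquad
(Pu)(\sigma)=\frac{|\sigma|}{|{\star\sigma}|}\int_{\star\sigma}\langle\vs,u\rangle .
\]
We use $R$ only when the sites lie in $\overline\Omega$. By the Stokes theorem, $\dd R=R\,\dd$.

Following \cite{SSS}, we add boundary cells to the dual. Let $\star_{\rm b}\sigma=\overline{\star\sigma}\cap\partial\Omega$, let $\partial K$ consist of the simplices with $\star_{\rm b}\sigma\ne\emptyset$, and let $T$ restrict cochains to $\partial K$. For a $(k+1)$-form $v$ and a $k$-simplex $\sigma\in\partial K$, put
\[
g_v(\sigma)=\int_{\star_{\rm b}\sigma}\langle\nu_\sigma\wedge\vs,v\rangle ,
\]
where $\nu_\sigma$ is the outer unit normal of $\star\sigma$ within its own plane. Up to orientation, this is the integral of the Hodge dual of $v$ over $\star_{\rm b}\sigma$. It vanishes if $\iota_\nu v=0$ on $\partial\Omega$.

\begin{prop}\label{prop:parts}
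If $v\in C^1(\overline\Omega)$, then $P\delta v=\delta_hPv-M^{-1}T\tp g_v$.
\end{prop}

\begin{proof}
The vector field with components $\langle e_i\wedge\vs,v\rangle$ is tangent to $\star\sigma$, and its divergence is $-\langle\vs,\delta v\rangle$. The boundary of $\star\sigma$ consists of $\star_{\rm b}\sigma$ and the cells $\star\rho$, where $\rho\in K$ has $\sigma$ as a facet. On $\star\rho$ the normal $\nu_\sigma$ points toward the additional vertex of $\rho$, so $-\nu_\sigma\wedge\vs=D_{\rho\sigma}\vec\rho$. The divergence theorem gives
\[
\int_{\star\sigma}\langle\vs,\delta v\rangle=\sum_\rho D_{\rho\sigma}\int_{\star\rho}\langle\vec\rho,v\rangle-g_v(\sigma).\qedhere
\]
\end{proof}

\section{Dirac Structures and Dynamics on a Delaunay Complex}\label{sec:dirac}

The efforts are a $k$-cochain $\bu$, a vector $\hat\bv$ indexed by the duals of the $(k+1)$-simplices, and a vector $g$ indexed by the boundary duals of the $k$-simplices. Flows are paired with efforts by the dot product. The algebraic construction of \cite{SSS} carries over unchanged.

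\begin{prop}
The relation
\begin{equation}\label{eq:dirac}
\begin{pmatrix}\hat f_p\\ f_q\\ f_b\end{pmatrix}=
\begin{pmatrix}0&-D\tp&T\tp\\ D&0&0\\ -T&0&0\end{pmatrix}
\begin{pmatrix}\bu\\ \hat\bv\\ g\end{pmatrix}
\end{equation}
defines a Dirac structure.
\end{prop}

\begin{proof}
The matrix is skew-symmetric, so its graph is isotropic. The graph has half the dimension of the ambient space, and the pairing is nondegenerate.
\end{proof}

Take the Hamiltonian $H_h=\frac12(\|\bu\|_h^2+\|\bv\|_h^2)$, and set $\hat\bv=M\bv$, $\hat f_p=-M\dot\bu$ and $f_q=-\dot\bv$. Then \eqref{eq:dirac} becomes
\begin{equation}\label{eq:disc}
\dot\bu=\delta_h\bv-M^{-1}T\tp g,\qquad \dot\bv=-\dd\bu,\qquad f_b=-T\bu,
\end{equation}
and $\dot H_h=g\cdot f_b$. Let $\omega_{1,h}\le\omega_{2,h}\le\cdots$ be the nonzero natural frequencies for $g=0$, with $\omega_{j,h}=\infty$ once the list is exhausted.

Define $N_h$ and $s_j^h$ by \eqref{eq:minmax}, using the space $Z_h$ of closed $(k+1)$-cochains and the norm $\|\cdot\|_h$. Put $s_j^h=0$ for $j>\dim Z_h$. If all closed cochains are exact, then $s_j^h=\omega_{j,h}^{-2}$.

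\begin{thm}\label{thm:main}
Let $\Omega\subset\R^n$ be bounded, open and convex, and let $K$ be the Delaunay complex of any finite set of weighted sites in general position. Then every closed cochain of positive degree is exact, and
\begin{equation}\label{eq:main}
\left|\frac1{\omega_{j,h}^2}-\frac1{\omega_j^2}\right|\le h^2
\end{equation}
for all $k\in\{0,\dots,n-1\}$ and all $j\ge1$.
\end{thm}

The following consequences are immediate.

\begin{cor}\label{cor:poincare}
Every $k$-cochain $\alpha$ orthogonal to the closed cochains satisfies
\[
\|\alpha\|_h^2\le(\omega_1^{-2}+h^2)\,\|\dd\alpha\|_h^2 .
\]
Moreover, whenever $h\,\omega_{j,h}<1$,
\begin{equation}\label{eq:enclosure}
\frac{\omega_{j,h}^2}{1+h^2\omega_{j,h}^2}\le\omega_j^2\le\frac{\omega_{j,h}^2}{1-h^2\omega_{j,h}^2}.
\end{equation}
\end{cor}

\section{Hessian Metrics and the Proof of the Main Theorem}\label{sec:proof}

By \eqref{eq:phi}, the function $\varphi-\frac12|x|^2$ has oscillation $h^2/2$ on $\Omega$. We shall attach a spectrum to every smooth convex potential. The potential $\frac12|x|^2$ gives the continuous spectrum, and smoothings of $\varphi$ give the discrete one in the limit.

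\subsection{An integral identity}\label{sec:identity}

Let $\partial\Omega$ be smooth, and let $\phi\in C^\infty(\overline\Omega)$ have a positive definite Hessian $A$, with inverse $(A^{ij})$. Extend $A$ to multivectors by $\bA(v_1\wedge\dots\wedge v_l)=Av_1\wedge\dots\wedge Av_l$, and put
\[
\langle\alpha,\beta\rangle_A=\langle\bA^{-1}\alpha,\beta\rangle,\qquad \|\alpha\|_A^2=\int_\Omega|\alpha|_A^2\,\dd x .
\]
The measure is Lebesgue measure, not the Riemannian volume of $A$. Let $s_j(\phi)$ be defined by \eqref{eq:minmax} with these norms.

For $\alpha=\bA\xi$, the adjoint of $\dd$ is $\delta_A\alpha=\bA\delta\xi$, with the boundary condition $\iota_\nu\xi=0$. In this subsection and the next, repeated indices are summed. For $f\in C^\infty(\overline\Omega)$, define
\[
Q_{ij}=\langle\bA\iota_i\xi,\iota_j\xi\rangle,\qquad I_f(\alpha)=\int_\Omega(\partial_i\partial_jf)\,Q_{ij}\,\dd x .
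\]

\begin{lem}\label{lem:bochner}
Let $\alpha=\bA\xi$ be a smooth form on $\overline\Omega$ with $\iota_\nu\xi=0$ on $\partial\Omega$. There is a nonnegative measure $m_\alpha$ on $\overline\Omega$, of total mass $\|\dd\alpha\|_A^2+\|\delta_A\alpha\|_A^2$, such that for every $f$
\begin{equation}\label{eq:bochner}
I_f(\alpha)=\int f\,\dd m_\alpha+\int_\Omega f\,\Big(|\delta_A\alpha|_A^2-|\dd\alpha|_A^2-2\langle\dd\delta_A\alpha,\alpha\rangle_A\Big)\,\dd x .
\end{equation}
\end{lem}

\begin{proof}
For constant $w$, the form $\bA w$ is the pullback of $w$ by $\nabla\phi$, so it is closed. Thus $e_j\wedge(\partial_j\bA)w=0$. Together with the transposed identity, this gives
\begin{equation}\label{eq:piola}
\dd(\bA\xi)=e_j\wedge\bA\partial_j\xi,\qquad(\partial_j\bA)\iota_j=0 .
\end{equation}
We also have $\bA^{-1}(e_j\wedge\bA w)=A^{jl}e_l\wedge w$ and, by transposition, $A^{jl}\iota_l\bA=\bA\iota_j$. Since $\langle e_l\wedge w,e_i\wedge w'\rangle=\delta_{il}\langle w,w'\rangle-\langle\iota_iw,\iota_lw'\rangle$, it follows that
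\begin{equation}\label{eq:dalpha}
|\dd\alpha|_A^2=G-\langle\bA\iota_i\partial_j\xi,\iota_j\partial_i\xi\rangle,\qquad G:=A^{ij}\langle\bA\partial_i\xi,\partial_j\xi\rangle\ge0 .
\end{equation}
Put $X_i=\partial_jQ_{ij}$. By \eqref{eq:piola} and the symmetry of $\bA$, all derivatives of $\bA$ drop out of the following two expressions:
\begin{align*}
X_i&=\langle\bA\iota_i\partial_j\xi,\iota_j\xi\rangle-\langle\bA\iota_i\xi,\delta\xi\rangle,\\
\partial_iX_i&=\langle\bA\iota_i\partial_j\xi,\iota_j\partial_i\xi\rangle+\langle\bA\delta\xi,\delta\xi\rangle-2\langle\bA\partial_j\delta\xi,\iota_j\xi\rangle .
\end{align*}
By \eqref{eq:piola} and \eqref{eq:dalpha},
\[
\partial_iX_i=G-|\dd\alpha|_A^2+|\delta_A\alpha|_A^2-2\langle\dd\delta_A\alpha,\alpha\rangle_A .
\]

On the boundary $Q_{ij}\nu_j=0$, so two integrations by parts yield
\[
I_f(\alpha)=\int_\Omega f\,\partial_iX_i-\int_{\partial\Omega}fX_i\nu_i .
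\]
Extend $\nu$ as the gradient of the signed distance to $\partial\Omega$. Since $\iota_\nu\xi$ vanishes on $\partial\Omega$, there we have $\partial_j(\iota_\nu\xi)=\nu_jw$ for some $w$. Therefore
\[
-X_i\nu_i=-\langle\bA w,\iota_\nu\xi\rangle+(\partial_j\nu_i)Q_{ij}=(\partial_j\nu_i)Q_{ij}\ge0 .
\]
The inequality holds because $Q$ is positive semidefinite and, by the convexity of $\Omega$, so is $(\partial_j\nu_i)$.

This proves \eqref{eq:bochner}, with $m_\alpha$ the sum of $G\,\dd x$ and the boundary measure of density $(\partial_j\nu_i)Q_{ij}$. To find its mass, take $f=1$ and use $\int\langle\dd\delta_A\alpha,\alpha\rangle_A=\|\delta_A\alpha\|_A^2$.
\end{proof}

\subsection{Dependence of the spectrum on the potential}

\begin{thm}\label{thm:lip}
Let $\Omega$ be convex with smooth boundary, and let $\phi_0,\phi_1\in C^\infty(\overline\Omega)$ have positive definite Hessians. Then, for all $k$ and $j$,
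\[
|s_j(\phi_1)-s_j(\phi_0)|\le2\osc_\Omega(\phi_1-\phi_0).
\]
\end{thm}

\begin{proof}
Put $f=\phi_1-\phi_0$, and let $A=A(t)$ be the Hessian of $\phi_0+tf$, $0\le t\le1$. Differentiation of the exterior power gives $\dot\bA w=(\partial_i\partial_jf)\,e_i\wedge\bA\iota_jw$. Hence, for a fixed form $\alpha$,
\begin{equation}\label{eq:variation}
\frac{\dd}{\dd t}\|\alpha\|_{A}^2=-I_f(\alpha).
\end{equation}

The space $Z$ does not depend on $t$. On it, the squared norm and the compact form $N_t$ are real analytic in $t$, the latter because the orthogonal projection onto the closed $k$-forms is analytic. By Rellich's theorem \cite[Chapter VII]{Kato}, the positive eigenvalues and their eigenvectors can locally be arranged in analytic branches. So $t\mapsto s_j(\phi_0+tf)$ is continuous and piecewise analytic, and it is enough to bound the derivative of a branch $s$.

Let $\zeta$ be its eigenvector, with $\|\zeta\|_A=1$, and let $\alpha$ be the minimal primitive of $\zeta$. Then
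\[
\dd\alpha=\zeta,\qquad\delta_A\alpha=0,\qquad\dd\zeta=0,\qquad\delta_A\zeta=\alpha/s,\qquad\|\alpha\|_A^2=s .
\]
Both forms lie in the domain of $\delta_A$. They are eigenforms of a weighted Hodge Laplacian with absolute boundary conditions, so they are smooth on $\overline\Omega$ by elliptic regularity \cite{Schwarz}.

When $\zeta$ is held fixed, the derivative in $t$ of its minimal primitive is closed, hence orthogonal to $\alpha$. Thus \eqref{eq:variation} gives $\dot N_t(\zeta)=-I_f(\alpha)$, and
\[
\dot s=-I_f(\alpha)+s\,I_f(\zeta).
\]
By Lemma~\ref{lem:bochner},
\begin{align*}
I_f(\alpha)&=\int f\,\dd m_\alpha-\int f\,|\zeta|_A^2\,\dd x,\\
s\,I_f(\zeta)&=s\int f\,\dd m_\zeta+\frac1s\int f\,|\alpha|_A^2\,\dd x-2\int f\,|\zeta|_A^2\,\dd x,
\end{align*}
where $m_\alpha$ has mass $1$ and $m_\zeta$ has mass $1/s$. Consequently
\[
\dot s=\Big(s\int f\,\dd m_\zeta-\int f\,\dd m_\alpha\Big)+\Big(\frac1s\int f\,|\alpha|_A^2\,\dd x-\int f\,|\zeta|_A^2\,\dd x\Big).
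\]
Each bracket is the difference of two averages of $f$ with respect to probability measures. Hence $|\dot s|\le2\osc_\Omega f$.
\end{proof}

\begin{cor}\label{cor:local}
Let $O$ be any bounded open convex set, let $\phi$ be smooth with positive definite Hessian $A$ near $\overline O$, and let $\ell$ be affine. Every closed square-integrable form $\zeta$ of positive degree on $O$ has a primitive $\beta$ with
\[
\|\beta\|_A^2\le2\osc_O(\phi-\ell)\,\|\zeta\|_A^2 .
\]
\end{cor}

\begin{proof}
If $\partial O$ is smooth, compare $\phi$ with $\ell+\frac t2|x|^2$. The value of $s_1$ for this potential is proportional to $t$, and we let $t\to0$. In general, exhaust $O$ by smooth convex domains and take a weak limit of the primitives.
\end{proof}

\subsection{The discrete complex as a limit}

We use the following criterion twice.

\begin{lem}\label{lem:abstract}
Let $Z$ and $Z_m$ be Hilbert spaces with nonnegative compact quadratic forms $N$ and $N_m$. Let $s_j$ and $s_j^{(m)}$ be their min-max values, with $\sup_m s_1^{(m)}<\infty$. Suppose that a convergence $\zeta_m\rightharpoonup\zeta$ of bounded sequences $\zeta_m\in Z_m$ to elements of $Z$ is given, compatible with linear combinations and subsequences, and that:
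\begin{itemize}
\item[(a)] there are linear maps $\eta_m:Z\to Z_m$ with $\limsup\|\eta_m\zeta\|\le\|\zeta\|$ and $\liminf N_m(\eta_m\zeta)\ge N(\zeta)$;
\item[(b)] every bounded sequence has a convergent subsequence, and $\zeta_m\rightharpoonup\zeta$ implies $\|\zeta\|\le\liminf\|\zeta_m\|$ and $\limsup N_m(\zeta_m)\le N(\zeta)$.
\end{itemize}
Then $s_j^{(m)}\to s_j$ for every $j$.
\end{lem}

\begin{proof}
Suppose $s_j>0$, and let $E$ be spanned by the first $j$ eigenvectors of $N$. Every subsequence has a further one along which the quadratic forms $\|\eta_m\cdot\|^2$ and $N_m(\eta_m\cdot)$ converge on $E$. By (a), their limits are at most $\|\cdot\|^2$ and at least $s_j\|\cdot\|^2$, respectively. Testing with $\eta_mE$ gives $\liminf s_j^{(m)}\ge s_j$.

Now pass to a subsequence along which $s_j^{(m)}$ tends to its upper limit $s$, and suppose $s>0$. We may assume that the first $j$ orthonormal eigenvectors of $N_m$ converge to $\zeta^1,\dots,\zeta^j$. By (b), $\|\sum a_i\zeta^i\|\le|a|$ and $N(\sum a_i\zeta^i)\ge s|a|^2$ for all $a\in\R^j$. So the $\zeta^i$ are independent, and $s_j\ge s$.
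\end{proof}

Let $\rho_\eps(x)=\eps^{-n}\rho(x/\eps)$, where $\rho$ is a smooth radial probability density supported in the unit ball. With $\varphi$ as in \eqref{eq:phi}, put
\[
\phi_\eps=\rho_\eps*\varphi+\tfrac\eps2|x|^2 .
\]

\begin{prop}\label{prop:limit}
Suppose that $\partial\Omega$ is smooth and that every $V_\sigma$ meeting $\overline\Omega$ meets $\Omega$. Then every closed cochain of positive degree is exact, and $s_j(\phi_\eps)\to s_j^h$ as $\eps\to0$.
\end{prop}

\begin{proof}
The mesh is fixed throughout. The constants $c,C$ may depend on it but not on $\eps$, and they will not appear in the conclusion.

\emph{Step 1: a cover and a partition of unity.}
The functions $\lambda_i=\rho_\eps*\mathbf 1_{V_i}$ sum to $1$, and $y:=\nabla(\rho_\eps*\varphi)=\sum\lambda_ip_i$. The Jacobian matrix $B$ of $y$ satisfies $0\le B\le(C/\eps)I$, and the Hessian of $\phi_\eps$ is $A=B+\eps I$. Put
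\[
O_i=\{x\in\Omega:\operatorname{dist}(x,V_i)<2\eps\},\qquad O_\sigma=\bigcap_{i\in\sigma}O_i,\qquad\tau(x)=\{i:x\in O_i\}.
\]
These sets $O_\sigma$ are convex. For small $\eps$, compactness shows that $O_\sigma\neq\emptyset$ exactly when $\sigma\in K$. If $\sigma\in K$ has dimension $l$, then $O_\sigma$ lies within $C\eps$ of the plane of $\star\sigma$ and contains the $\eps$-neighborhood of a fixed piece of $\star\sigma$. Thus
\begin{equation}\label{eq:cover}
c\eps^l\le\operatorname{vol}O_\sigma\le C\eps^l,\qquad\osc_{O_i}(\phi_\eps-\ell_i)\le C\eps .
\end{equation}
Near $x$, the map $y$ takes values in the simplex $\tau(x)$, and the $\lambda_i$ are its barycentric coordinates. So $\dd\lambda_i=Bb_i$, where $b_i$ belongs to a fixed finite set of vectors. Since $BA^{-1}B\le B$,
\begin{equation}\label{eq:dlambda}
|\dd\lambda_i|_A^2\le C/\eps,\qquad|\dd\lambda_i|\le C/\eps .
\end{equation}

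Let $\gamma=(\gamma_\sigma)$ be an alternating family of forms on the sets $O_\sigma$ with $\dim\sigma=l$, and let $\check\delta\gamma$ be its \v{C}ech coboundary. Summing over ordered tuples, define
\[
\Theta(\gamma)=\sum\lambda_{i_0}\,\dd\lambda_{i_1}\wedge\dots\wedge\dd\lambda_{i_l}\wedge\gamma_{i_0\dots i_l}.
\]
From $\sum\lambda_i=1$ and $\sum\dd\lambda_i=0$ we get
\begin{equation}\label{eq:theta}
\dd\Theta(\gamma)=\Theta(\check\delta\gamma)+(-1)^l\Theta(\dd\gamma).
\end{equation}
A cochain $\alpha$ is a family of constants, and we put $\eta_\eps\alpha=\Theta(\alpha)$. Then $\dd\eta_\eps=\eta_\eps\dd$.

\emph{Step 2: three limits.}
For an $l$-cochain $\alpha$, let $J\alpha$ be the form-valued measure equal to $\alpha(\sigma)\vs$ times $(n-l)$-dimensional volume on each $\star\sigma$. We claim that, for continuous $l$-forms $\xi$ of compact support in $\Omega$,
\begin{gather}
\int\langle\eta_\eps\alpha,\xi\rangle\to\langle J\alpha,\xi\rangle,\qquad\limsup\|\eta_\eps\alpha\|_A\le\|\alpha\|_h,\label{eq:lim1}\\
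\int\langle\bA\xi,\xi\rangle\to\sum_{\dim\sigma=l}|\sigma|\int_{\star\sigma}\langle\vs,\xi\rangle^2.\label{eq:lim2}
\end{gather}
Write $\Lambda^lB$ for the exterior power of $B$. Where $\dim\tau(x)<l$, both $\eta_\eps\alpha$ and $\Lambda^lB$ vanish. The set where $\dim\tau(x)>l$ has volume $O(\eps^{l+1})$. On it $|\eta_\eps\alpha|$, $|\eta_\eps\alpha|_A^2$ and $|\Lambda^lB|$ are $O(\eps^{-l})$, so it contributes $O(\eps)$.

Where $\tau(x)=\sigma$ has dimension $l$, we may replace $\varphi$ by $\varphi_\sigma=\max_{i\in\sigma}\ell_i$. Let $x'$ be the component of $x$ parallel to $\sigma$, and let $|\sigma|\,\mu_\eps(x')$ be the determinant of the Hessian of $\rho_\eps*\varphi_\sigma$ in the variable $x'$. On this set
\[
\eta_\eps\alpha=\alpha(\sigma)\mu_\eps\vs,\qquad\Lambda^lB=|\sigma|\mu_\eps\,\vs\otimes\vs,\qquad|\eta_\eps\alpha|_A^2\le\alpha(\sigma)^2\mu_\eps/|\sigma| .
\]
The gradient of the convex function $\rho_\eps*\varphi_\sigma$ has image between the relative interior of $\sigma$ and $\sigma$. By the area formula, $\mu_\eps$ is a probability density in $x'$. Since $\varphi_\sigma$ is conical, $\mu_\eps$ is the rescaling by $\eps$ of a fixed compactly supported density, about the point where the plane of $\star\sigma$ projects. By dominated convergence, $\mathbf 1_{\{\tau=\sigma\}}\mu_\eps\,\dd x$ converges to volume on $\star\sigma$ against bounded continuous functions.

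This proves \eqref{eq:lim1}, and \eqref{eq:lim2} with $\Lambda^lB$ in place of $\bA$. The same bounds show that $\int\tr\Lambda^iB=O(1)$ for every $i$. On $l$-vectors, $\bA-\Lambda^lB$ is nonnegative, and its trace is a combination of the terms $\eps^{l-i}\tr\Lambda^iB$ with $i<l$. So it tends to zero in $L^1$, and \eqref{eq:lim2} follows. Note also that $J$ is injective and that $\dd J=J\dd$, by \eqref{eq:lim1}.

\emph{Step 3: weak limits are cochains.}
Write $\alpha_\eps\rightharpoonup\alpha$ if $\alpha_\eps\to J\alpha$ as distributions on $\Omega$. Suppose that $\|\alpha_\eps\|_A$ and $\|\dd\alpha_\eps\|_A$ are bounded along a sequence $\eps\to0$. We have
\[
\Big(\int\langle\alpha_\eps,\xi\rangle\Big)^2\le\|\alpha_\eps\|_A^2\int\langle\bA\xi,\xi\rangle .
\]
By \eqref{eq:lim2} and the Riesz representation theorem, a subsequence converges to a measure with densities $a_\sigma\vs$ on the cells $\star\sigma$, $\dim\sigma=l$, where
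\[
\sum_\sigma\frac1{|\sigma|}\int_{\star\sigma}a_\sigma^2\le\liminf\|\alpha_\eps\|_A^2 .
\]
The same argument for $\dd\alpha_\eps$ shows that the exterior derivative of this measure is carried by the cells of codimension $l+1$. Hence the gradient of $a_\sigma$ along $\star\sigma$ vanishes in the relative interior of $\star\sigma$, and $a_\sigma$ is constant. So, along the subsequence, $\alpha_\eps\rightharpoonup\alpha$ for a cochain $\alpha$ with $\|\alpha\|_h\le\liminf\|\alpha_\eps\|_A$, and $\dd\alpha_\eps\rightharpoonup\dd\alpha$.

\emph{Step 4: closed forms are close to cochains.}
We show that each closed $(k+1)$-form $\zeta$ can be written as
\begin{equation}\label{eq:decomp}
\zeta=\eta_\eps z+\dd\beta,\qquad z\in Z_h,\quad\|z\|_h\le C\|\zeta\|_A,\quad\|\beta\|_A^2\le C\eps\|\zeta\|_A^2 .
\end{equation}
Solve $\dd\gamma^0_i=\zeta$ on each $O_i$. Then, for $l=1,\dots,k$, solve $\dd\gamma^l=\check\delta\gamma^{l-1}$ on the sets $O_\sigma$ with $\dim\sigma=l$. The right-hand sides are closed because $\check\delta^2=0$. By Corollary~\ref{cor:local} and \eqref{eq:cover}, we can arrange that
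\[
\|\gamma^l_\sigma\|_A^2\le C\eps^{l+1}\|\zeta\|_A^2 .
\]
The family $\check\delta\gamma^k$ consists of constants, so it is an element of $Z_h$. The lower bound on volumes in \eqref{eq:cover} shows that its entries are at most $C\|\zeta\|_A$ in absolute value. By \eqref{eq:dlambda}, $\|\Theta(\gamma^l)\|_A^2\le C\eps\|\zeta\|_A^2$. Finally, \eqref{eq:theta} gives
\[
\dd\Theta(\gamma^0)=\Theta(\check\delta\gamma^0)+\zeta,\qquad\dd\Theta(\gamma^l)=\Theta(\check\delta\gamma^l)+(-1)^l\Theta(\check\delta\gamma^{l-1}).
\]
A signed sum of these identities is \eqref{eq:decomp}, with $z=\pm\check\delta\gamma^k$.

\emph{Step 5: conclusion.}
Let $N_\eps$ be the form \eqref{eq:minmax} for $\phi_\eps$. By Corollary~\ref{cor:local}, $s_1(\phi_\eps)$ is bounded. If $\zeta\in Z_h$, the minimal primitives of $\eta_\eps\zeta$ are therefore bounded, and by Step 3 their limits are primitives of $\zeta$. So $\zeta$ is exact and $N_h(\zeta)\le\liminf N_\eps(\eta_\eps\zeta)$. With \eqref{eq:lim1}, this is condition (a) of Lemma~\ref{lem:abstract}.

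Step 3 gives all of (b) except the last inequality. Let $\zeta_\eps\rightharpoonup\zeta$ be bounded and closed, and write $\zeta_\eps=\eta_\eps z_\eps+\dd\beta_\eps$ as in \eqref{eq:decomp}. Then $\beta_\eps\rightharpoonup0$, so $z_\eps\to\zeta$. The minimal primitives $\alpha_\eps$ of the cochains $z_\eps$ converge to that of $\zeta$, and \eqref{eq:lim1} gives
\[
\limsup N_\eps(\zeta_\eps)^{1/2}\le\limsup\big(\|\eta_\eps\alpha_\eps\|_A+\|\beta_\eps\|_A\big)\le N_h(\zeta)^{1/2}.
\]
Lemma~\ref{lem:abstract} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Suppose first that the hypotheses of Proposition~\ref{prop:limit} hold. By Theorem~\ref{thm:lip} and \eqref{eq:phi},
\[
|s_j(\phi_\eps)-s_j|\le2\osc_\Omega\big(\phi_\eps-\tfrac12|x|^2\big)\longrightarrow\osc_\Omega\pow=h^2 .
\]
Letting $\eps\to0$ gives \eqref{eq:main}.

In general, take smooth convex domains $\Omega_m$, relatively compact in $\Omega$ and increasing to it. For large $m$, the domain $\Omega_m$ meets every dual cell. It then has the same complex $K$, satisfies the hypotheses of Proposition~\ref{prop:limit}, and has mesh size at most $h$. This proves exactness. The Hodge matrices of $\Omega_m$ converge to those of $\Omega$, and so do the numbers $s_j^h$.

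It remains to prove that $s_j(\Omega_m)\to s_j(\Omega)$. We apply Lemma~\ref{lem:abstract}, where $\eta_m$ is restriction and $\rightharpoonup$ is weak $L^2$ convergence of the extensions by zero. The numbers $s_1(\Omega_m)$ are bounded by Corollary~\ref{cor:local}. Condition (a) holds because a weak limit of primitives is a primitive.

For (b), only the last inequality needs proof. Let $\zeta_m\rightharpoonup\zeta$, and let $\alpha_m$ be the minimal primitive of $\zeta_m$. Lemma~\ref{lem:bochner} with $A=I$, applied to finite sums of eigenforms, gives Gaffney's inequality $\|\nabla\alpha_m\|\le\|\zeta_m\|$. The domains $\Omega_m$ are uniformly Lipschitz, so the $\alpha_m$ have extensions bounded in $H^1(\R^n)$, and these are precompact in $L^2(\Omega)$. Any limit is a primitive of $\zeta$ orthogonal to the closed forms on $\Omega$. Hence $N_m(\zeta_m)\to N(\zeta)$. \qed

\section{Error Analysis}\label{sec:error}

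In this section the weights are zero and the sites lie in $\overline\Omega$, so $h$ is the covering radius. We compare the two interpolants $R$ and $P$, as in \cite{NW,GP,DH}. What is new is that the constants do not involve the mesh. Forms may be of mixed degree, $\Lip$ denotes the Lipschitz constant in space, and $\kappa=(2^n\operatorname{vol}\Omega)^{1/2}$.

\begin{lem}\label{lem:consistency}
For $u,v\in C^1(\overline\Omega)$ we have $\|(R-P)u\|_h\le\kappa h\Lip(u)$. Moreover, $(Ru,Rv)_h\to\int_\Omega\langle u,v\rangle$ along any sequence of complexes with $h\to0$.
\end{lem}

\begin{proof}
The set $\Gamma=\bigcup_\sigma{\star\sigma}\times\sigma$ is the graph of the subdifferential of $\varphi$ over $\Omega$, and $|x-y|\le h$ for $(x,y)\in\Gamma$. Let $S$ be symmetric and positive definite. By monotonicity of the subdifferential, $F(x,y)=x+Sy$ is injective on $\Gamma$. Its Jacobian on ${\star\sigma}\times\sigma$ is $\langle\Lambda^lS\,\vs,\vs\rangle$, where $l=\dim\sigma$.

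For $S=I$ the image lies in $2\overline\Omega$, so $\sum_\sigma|\sigma||{\star\sigma}|\le\kappa^2$. Also $|(Ru-Pu)(\sigma)|\le|\sigma|\,h\Lip(u)$. This proves the first claim.

On the full graph of the subdifferential, $F$ is onto $\R^n$: minimize $\varphi(x)+\frac12\langle S^{-1}(x-z),x-z\rangle$ to find the preimage of $z$. If $z=(I+S)x_0$ with $x_0\in\Omega$, monotonicity gives $|x-x_0|\le C_Sh$. So $F(\Gamma)$ differs from $(I+S)\Omega$ only within a boundary layer of width $O(h)$. For $a\in C(\overline\Omega)$, put
\[
Y_l=\sum_{\dim\sigma=l}|\sigma|\Big(\int_{\star\sigma}a\Big)\,\vs\otimes\vs .
\]
A change of variables gives $\sum_l\tr(\Lambda^lS\,Y_l)\to\det(I+S)\int_\Omega a$. Replacing $S$ by $tS$ and comparing powers of $t$, we get $\tr\big(\Lambda^lS\,(Y_l-I\int_\Omega a)\big)\to0$. Both $I$ and $\vs\otimes\vs$ lie in the span of the matrices $\Lambda^lS$, since orthogonal projections are limits of positive definite matrices. Hence $Y_l\to I\int_\Omega a$.

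Taking for $a$ the products of coefficients of $u$ and $v$, we find that $\sum|\sigma|\int_{\star\sigma}\langle\vs,u\rangle\langle\vs,v\rangle$ tends to $\int_\Omega\langle u,v\rangle$. This sum differs from $(Ru,Rv)_h$ by $O(h)$.
\end{proof}

\begin{thm}\label{thm:time}
Let $(u,v)\in C^1([0,t_f];C^1(\overline\Omega))$ solve \eqref{eq:cont} with any boundary input, and let $(\bu,\bv)$ solve \eqref{eq:disc} with $g=g_v$. Then the error $e=(\bu-Ru,\bv-Pv)$ satisfies
\[
\|e(t)\|_h\le\|e(0)\|_h+\kappa h\int_0^t\Lip(\partial_tu,\partial_tv)\,\dd t' .
\]
\end{thm}

\begin{proof}
By Proposition~\ref{prop:parts} and $\dd R=R\,\dd$, the components of $e=(e_1,e_2)$ satisfy
\[
\dot e_1=\delta_he_2+(P-R)\partial_tu,\qquad\dot e_2=-\dd e_1+(R-P)\partial_tv .
\]
The homogeneous system preserves the norm. Apply Duhamel's formula and Lemma~\ref{lem:consistency}.
\end{proof}

For stationary problems the stability constant comes from Theorem~\ref{thm:main}. Let $C_P^2=h^2+\max_k\omega_1^{-2}$.

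\begin{thm}\label{thm:static}
Let $u,\delta u\in C^1(\overline\Omega)$ with $\iota_\nu u=0$, and put $F=(\dd+\delta)u$. Let $\bu$ solve $(\dd+\delta_h)\bu=RF$ modulo constant $0$-cochains, normalized so that $\bu-Ru$ is orthogonal to the constants. Then
\[
\|\bu-Ru\|_h\le\kappa h\,\big(\Lip(u)+C_P\Lip(\delta u)\big).
\]
\end{thm}

\begin{proof}
Since $\delta_hPu=P\delta u$, we have, modulo constants,
\[
(\dd+\delta_h)(\bu-Ru)=(R-P)\delta u-\delta_h(R-P)u .
\]
By Theorem~\ref{thm:main}, the kernel of $\dd+\delta_h$ consists of the constants, and its inverse on their complement has norm at most $C_P$. The composition of this inverse with $\delta_h$ is the orthogonal projection onto the exact cochains. Now apply Lemma~\ref{lem:consistency}.
\end{proof}

\begin{rmk}\label{rmk:modes}
The modes converge as well. Let $\omega$ be a frequency of multiplicity $r$, and let $2\gamma$ be less than its distance to zero and to the other frequencies. Let $\Pi_h$ be the spectral projection of $(\bu,\bv)\mapsto(\delta_h\bv,\dd\bu)$ for $[\omega-\gamma,\omega+\gamma]$. By Theorem~\ref{thm:main}, it has rank $r$ for small $h$. If $u,v\in C^1(\overline\Omega)$ and $\iota_\nu v=0$, the spectral theorem gives
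\[
\|(1-\Pi_h)(Ru,Pv)\|_h\le\gamma^{-1}\|(P\delta v-\omega Ru,\ R\,\dd u-\omega Pv)\|_h .
\]
For a $C^1$ mode, with $\dd u=\omega v$ and $\delta v=\omega u$, the right-hand side is at most $\kappa h\omega\Lip(u,v)/\gamma$. A general mode can be approximated in the graph norms by a smooth $u$ and a smooth compactly supported $v$. By Lemma~\ref{lem:consistency}, the limit of the right-hand side is then as small as we wish, and the Gram matrix of $r$ such approximations converges. Their interpolants therefore approximate the whole range of $\Pi_h$.
\end{rmk}

\section{Physical Examples}\label{sec:examples}

\subsection{Maxwell's equations}

Take $n=3$ and $k=1$, with the magnetic field on the primal edges and the electric field on the dual edges. Zero input means that the walls are perfect conductors. Theorem~\ref{thm:main} shows that the covolume scheme \cite{NW} has no spurious resonances in a convex cavity, however many slivers the Delaunay mesh contains. By \eqref{eq:enclosure}, a computed frequency with $h\,\omega_{j,h}\le0.1$ determines the exact frequency of the same index to within $0.51\%$.

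\subsection{The wave equation near a reentrant corner}

Definition~\ref{def:K} makes sense for any open set $\Omega$, and one may ask whether Theorem~\ref{thm:main} survives without convexity. It does not. In the next proposition, $n=2$ corresponds to the wave equation and $n=3$ to Maxwell's equations.

\begin{prop}\label{prop:nonconvex}
Let $n\ge2$. Suppose that a bounded domain $\Omega$ coincides near $0$ with the complement of $W\times\R^{n-2}$, where $W$ is a closed planar sector with apex $0$ and opening in $(0,\pi)$. Then there are unweighted sites in general position, with $h$ arbitrarily small, for which $K$ carries a closed $(n-1)$-cochain that is not exact.
\end{prop}

\begin{proof}
Choose independent $d_1,d_2\in\R^2$ such that $d_1$, $d_2$ and $d_3=-(d_1+d_2)/(n-1)$ all lie outside $W$. Let $t_1,\dots,t_{n-1}$ be the vertices of a simplex in $\R^{n-2}$ with centroid $0$. The $n+1$ vectors $(d_1,0)$, $(d_2,0)$ and $(d_3,t_i)$ span $\R^n$ and sum to zero. So they are the outer facet normals of a simplex $\Sigma$.

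Scale and translate $\Sigma$ so that it has a small circumradius $r$ and circumcenter $x_0$. Take its vertices as sites, and add generic sites at distance more than $3r$ from $x_0$ so that $h\le5r$. Within distance $r$ of $x_0$, the Voronoi edges dual to the facets of $\Sigma$ are the rays from $x_0$ along the chosen normals. If $x_0$ lies inside the wedge and close enough to $0$, all these rays enter $\Omega$, while $x_0\notin\Omega$. Thus $K$ contains $\partial\Sigma$ but not $\Sigma$.

Since $K$ is a subcomplex of the full Delaunay triangulation, it avoids the interior of $\Sigma$. Integrating the solid angle form about an interior point of $\Sigma$ gives a closed cochain that does not vanish on the cycle $\partial\Sigma$.
\end{proof}

For $k=n-2$ this means $s_1^h=\infty$, whereas $s_1<\infty$ if $\Omega$ is Lipschitz and contractible. The discrete system thus has a spurious equilibrium. For an L-shaped domain, with $W$ the first quadrant, the sites can be kept in $\Omega$: place the vertices of $\Sigma$ at the polar angles $-5^\circ$, $195^\circ$ and $275^\circ$ about $x_0$.

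\subsection{Telegraph equations}

Divide a lossless line of length $L$ into $m$ equal segments, so that $h=L/(2m)$. Then $\omega_j=j\pi/L$, and the discrete modes are sampled cosines. With $\theta=h\omega_j$ and $1\le j\le m$, one finds $\omega_{j,h}=h^{-1}\sin\theta$. Therefore
\[
\frac1{\omega_{j,h}^2}-\frac1{\omega_j^2}=h^2\Big(\frac1{\sin^2\theta}-\frac1{\theta^2}\Big).
\]
The bracket tends to $1/3$ for fixed $j$ as $m\to\infty$, and it equals $1-4/\pi^2\approx0.595$ for $j=m$. So the order in \eqref{eq:main} is optimal even for the lowest mode, and the best constant lies between $1-4/\pi^2$ and $1$.

\begin{rmk}
As a bound uniform in $j$, \eqref{eq:main} has the optimal order for every $\Omega$, $n$ and $k$. For a slightly perturbed maximal $r$-separated subset of $\Omega$ we have $h\le2r$ and $\dim Z_h\le Cr^{-n}$. On the other hand, $s_j\ge cj^{-2/n}$. To see this, test \eqref{eq:minmax} with the derivatives of $j$ disjoint rescaled copies of a compactly supported coexact form. At $j=\dim Z_h+1$ the error is therefore at least $c'h^2$.
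\end{rmk}

\section{Concluding Remarks}

On a convex domain, every Delaunay complex carries a simplicial Dirac structure whose reciprocal squared frequencies are correct to within $h^2$. The reason is that the discrete and continuous Hodge stars come from two convex potentials whose difference has oscillation $h^2/2$. Several questions are not settled here.

\vspace{0.15cm}
\noindent\textbf{Nonconvex domains.} Proposition~\ref{prop:nonconvex} disproves the extension of Theorem~\ref{thm:main} to arbitrary domains, but its meshes are not fitted to the boundary. We have not decided whether spectral convergence, at a lower rate, holds for all fitted Delaunay triangulations of a nonconvex polytope. On such domains the results of \cite{GP,ZCHH} for regular meshes are not superseded.

\vspace{0.15cm}
\noindent\textbf{Numerical aspects.} The best constant in \eqref{eq:main} is unknown. The bounds of Section~\ref{sec:error} are of first order and assume $C^1$ fields. For less regular modes we have proved convergence without a rate, although \eqref{eq:main} applies to their frequencies in full.

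\vspace{0.15cm}
\noindent\textbf{Variable coefficients.} The proof of Lemma~\ref{lem:bochner} uses the flat affine structure of $\R^n$. Inhomogeneous materials and curved manifolds would introduce further terms in \eqref{eq:bochner}, which we have not estimated.

\end{document}
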